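\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{esint}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vj}{\mathbf{j}}
\newcommand{\ve}{\mathbf{e}_3}
\newcommand{\ovr}{\overline{\vr}}
\newcommand{\ovt}{\overline{\vt}}
\newcommand{\wt}{\widetilde}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
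\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\Dz}{\mathbb{D}_0}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\aleq}{\lesssim}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{\bf An energy proof of the tracking property\\ for compressible Rayleigh--B\'enard convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Feireisl and Neves on continuous data assimilation for weak solutions of the rotating Navier--Stokes--Fourier system at low Mach number. We compare the energy inequality of the compressible flow with the energy equality of its own weak limit. This handles the observed and the synchronized flow at once. It requires neither the relative energy inequality nor any existence or regularity theory for the limit system.
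\end{abstract}

\section{Introduction}\label{i}

Nudging reconstructs a flow from coarse measurements. One solves the equations of motion from a guessed initial state, with a feedback term that relaxes the computed solution towards the measured values. The method comes from weather prediction, see Hoke and Anthes \cite{HA}. Its convergence was proved by Azouani, Olson, and Titi \cite{AOT} for the planar Navier--Stokes system, and by Farhat, Jolly, and Titi \cite{FJT} for planar B\'enard convection.

In three dimensions, convergence results usually rest on an extra hypothesis about the observed flow, as in Biswas and Price \cite{BP} or, for barotropic fluids, Feireisl \cite{Fe}. Feireisl and Neves \cite{FN} found a regime, that of a rapidly rotating and nearly incompressible heat conducting gas, in which nudging tracks every weak solution with well prepared initial data. Our aim is to give a simpler and self--contained proof of their theorem.

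\subsection{Problem formulation}

Let $\Omega = B \times (0,1)$, where $B \subset R^2$ is a disc centered at the origin, and write $x = (x_h, x_3)$. The density $\vr$, the temperature $\vt$, and the velocity $\vu$ obey the scaled \emph{Navier--Stokes--Fourier} (NSF) system
\begin{align}
\partial_t \vr + \Div(\vr \vu) &= 0, \label{i1}\\
\partial_t(\vr \vu) + \Div(\vr \vu \otimes \vu) + \frac{1}{\ep^2} \nabla p + \frac{1}{\sqrt{\ep}}\, \ve \times \vr \vu &= \Div \bS + \frac{1}{\ep} \vr \nabla F + \vf, \label{i2}\\
\partial_t(\vr e) + \Div(\vr e \vu) - \Div(\kappa(\vt) \nabla \vt) &= \ep^2 \bS : \nabla \vu - p \Div \vu + \ep \vt g. \label{i3}
\end{align}
Here $p = p(\vr,\vt)$ is the pressure, $e = e(\vr,\vt)$ is the internal energy, $\ve = (0,0,1)$, and $F = -x_3 + |x_h|^2$ is the potential of the gravitational and centrifugal forces. The viscous stress is
\[
\bS = \bS(\vt, \nabla \vu) = 2 \mu(\vt) \Dz \vu + \eta(\vt) \Div \vu \, \mathbb{I}, \qquad
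\Dz \vu = \tfrac12 (\nabla \vu + \nabla^t \vu) - \tfrac13 \Div \vu \, \mathbb{I}.
\]
The sources $\vf$, $g$ will carry the feedback. Given a constant reference state $\ovr, \ovt > 0$ and a function $\vt_B = \vt_B(x)$, we prescribe
\begin{equation}\label{i4}
\vt|_{\partial \Omega} = \ovt + \ep \vt_B, \qquad \vu|_{\partial B \times (0,1)} = 0, \qquad u_3|_{x_3 = 0,1} = 0,
\end{equation}
together with zero tangential stress for $x_3 = 0,1$.

\subsection{Data assimilation problem}

Fix $T^- < 0 < T < T^+$. The \emph{observed solution} $(\vr, \vt, \vu)$ solves \eqref{i1}--\eqref{i4} in $(T^-, T^+)$ with $\vf = 0$, $g = 0$. The \emph{synchronized solution} $(\wt\vr, \wt\vt, \wt\vu)$ solves the same problem in $(0, T^+)$, from unrelated initial data, with
\begin{equation}\label{i5}
\vf = - \lambda I_\delta[\wt\vu - \vu], \qquad g = - \lambda I_\delta \Big[ \frac{\wt\vt - \vt}{\ep} \Big], \qquad \lambda(t) = \Lambda \mathbf{1}_{(0,T)}(t).
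\end{equation}
The measurements are described by a fixed family $(I_\delta)_{\delta > 0}$ of orthogonal projections in $L^2(\Omega)$, acting componentwise on vectors, such that
\begin{equation}\label{i6}
\| w - I_\delta[w] \|_{L^2(\Omega)} \leq C \delta \| w \|_{W^{1,2}(\Omega)}.
\end{equation}
The \emph{tracking property} (Theorem \ref{main}) says that, for suitable $\Lambda$ and $\delta$, the two solutions stay close during the forecast period $(T, T^+)$.

The proof in \cite{FN} goes through the \emph{target system} obtained as $\ep \to 0$, and it has four ingredients. The first is the $L^q$ theory of strong solutions of that system, due to Feireisl, Gwiazda, and \'Swierczewska-Gwiazda \cite{FGS}, together with its extension to the nudged equations. The second is the singular limit theorem of Fanelli and Feireisl \cite{FF}, proved by inserting a strong solution in the relative energy inequality. The third is a rerun of that proof, in which the nudging terms are followed through a chain of thermodynamic cancellations. The fourth is a nudging estimate for the target system, modelled on \cite{AOT}.

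We keep the fourth ingredient, and the idea of comparing the two flows through their limits. The other three are replaced by a single compactness statement, which we prove in full. The steps are these:
\begin{itemize}
\item In the scalar product given by the linearized energy, the target system has the same form and the same trilinear estimate as the planar Navier--Stokes system. Its weak solutions therefore satisfy an energy equality and the nudging estimate.
\item A weak limit of compressible flows, nudged or not, solves the target system up to a square integrable Reynolds stress.
\item We subtract the energy equality of this limit from the energy inequality of the compressible flows. Only the work of the Reynolds stress remains, and the same trilinear estimate absorbs it. Hence the convergence is strong, uniformly in time.
\end{itemize}

The individual devices have earlier sources. Low Mach number limits towards weak solutions go back to Lions and Masmoudi \cite{LM}; see Caggio et al.\ \cite{CDNS} for a planar weak limit on thin domains. Deducing strong convergence from an energy equality is classical, and controlling a Reynolds stress by the energy defect underlies the dissipative solutions of \cite{FLMS}. Ladyzhenskaya's inequality on horizontal slices was used by Bardos et al.\ \cite{BLNNT} to prove the stability of planar incompressible flows. Our uniform bounds follow the scheme of \cite[Chapter 5]{FNo}, and the Coriolis force is treated in the usual way, cf.\ \cite{FGGN}.

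Section \ref{m} contains the hypotheses and the theorem. The target system is studied in Section \ref{t}, and the limit $\ep \to 0$ in Section \ref{a}. Section \ref{p} combines the two.

\section{Preliminaries, main result}\label{m}

We write $\| \cdot \|$ for the norm of $L^2(\Omega)$ and $\fint_\Omega$ for the mean value, and we omit the Lebesgue measure in integrals over $\Omega$ and over space--time sets. The notation $X \aleq Y$ means $X \leq CY$. The domain, the constitutive functions, and the family $(I_\delta)$ are fixed throughout, and all constants may depend on them.

\subsection{Constitutive hypotheses}

We make the assumptions of \cite{FN}. With $Z = \vr \vt^{-3/2}$ and a constant $a > 0$, the pressure, the internal energy, and the entropy $s$ are
\begin{equation}\label{m1}
p = \vt^{\frac52} P(Z) + \frac{a}{3} \vt^4, \qquad \vr e = \frac32 \vt^{\frac52} P(Z) + a \vt^4, \qquad \vr s = \vr \cS(Z) + \frac{4a}{3} \vt^3,
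\end{equation}
where $P \in C^1[0,\infty)$, $P(0) = 0$, $P' > 0$, and
\begin{equation}\label{m2}
0 < - \cS'(Z) = \frac32 \, \frac{\frac53 P(Z) - P'(Z) Z}{Z^2} \aleq \frac1Z, \qquad \lim_{Z \to \infty} \cS(Z) = 0, \qquad \liminf_{Z \to \infty} \frac{P(Z)}{Z} > 0.
\end{equation}
Differentiating \eqref{m1} gives the relations of Gibbs and Maxwell,
\begin{equation}\label{m3}
\vt Ds = De + p D(1/\vr), \qquad \vr^2 \partial_\vr s = - \partial_\vt p.
\end{equation}
The transport coefficients are continuously differentiable, and for some $\beta > 6$,
\begin{equation}\label{m4}
1 + \vt \aleq \mu(\vt), \quad |\mu'(\vt)| \aleq 1, \quad 0 \leq \eta(\vt) \aleq 1 + \vt, \quad 1 + \vt^\beta \aleq \kappa(\vt) \aleq 1 + \vt^\beta.
\end{equation}

\subsection{Weak solutions}

Let $t_0$ be the initial time, that is, $T^-$ or $0$. Put $J = (t_0, T^+)$, $Q = J \times \Omega$, and $Q_\tau = (t_0, \tau) \times \Omega$. In an expression $[\,\cdot\,]_{t_0}^\tau$, the value at $t_0$ is computed from the initial data.

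\begin{Definition}[{\bf Weak solution}]\label{weak}
Let $\vf, g \in L^2(Q)$. A \emph{weak solution} of the NSF system consists of $\vr \geq 0$, $\vt > 0$, and $\vu$ such that $\vr \in L^\infty(J; L^{5/3}(\Omega))$, the functions $\vu$, $\vt$, $\vt^{\beta/2}$ belong to $L^2(J; W^{1,2}(\Omega))$, and \eqref{i4} holds. In addition, there is a measure
\[
\sigma \geq \frac{1}{\vt} \Big( \ep^2 \bS : \nabla \vu + \frac{\kappa(\vt)}{\vt} |\nabla \vt|^2 \Big) \quad \mbox{on } \overline{Q}
\]
such that the following relations, all of whose integrands are integrable, hold for a.a.\ $\tau \in J$.
\begin{itemize}
\item Conservation of mass: for $\varphi \in C^1(\overline\Omega)$,
\begin{equation}\label{w1}
\Big[ \int_\Omega \vr \varphi \Big]_{t_0}^\tau = \int_{Q_\tau} \vr \vu \cdot \nabla \varphi.
\end{equation}
\item Balance of momentum: for $\vv \in C^1(\overline\Omega; R^3)$ satisfying the conditions imposed on $\vu$ in \eqref{i4},
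\begin{equation}\label{w2}
\Big[ \int_\Omega \vr \vu \cdot \vv \Big]_{t_0}^\tau = \int_{Q_\tau} \Big( (\vr \vu \otimes \vu - \bS) : \nabla \vv + \frac{p}{\ep^2} \Div \vv + \Big( \frac{\vr \nabla F}{\ep} - \frac{\ve \times \vr \vu}{\sqrt\ep} + \vf \Big) \cdot \vv \Big).
\end{equation}
\item Balance of entropy: for $\psi \in C^1_c(\Omega)$,
\begin{equation}\label{w3}
\Big[ \int_\Omega \vr s \psi \Big]_{t_0}^\tau = \int_{Q_\tau} \Big( \Big( \vr s \vu - \frac{\kappa(\vt)}{\vt} \nabla \vt \Big) \cdot \nabla \psi + \ep g \psi \Big) + \int_{\overline{Q}_\tau} \psi \D \sigma.
\end{equation}
\item Ballistic energy inequality: for positive $\Theta \in C^1(\overline\Omega)$ with $\Theta|_{\partial\Omega} = \ovt + \ep \vt_B$,
\begin{align}
&\Big[ \int_\Omega \Big( \frac{\ep^2}{2} \vr |\vu|^2 + \vr e - \Theta \vr s \Big) \Big]_{t_0}^\tau + \int_{\overline{Q}_\tau} \Theta \D \sigma \nonumber\\
&\qquad \leq \int_{Q_\tau} \Big( \ep \vr \vu \cdot \nabla F - \Big( \vr s \vu - \frac{\kappa(\vt)}{\vt} \nabla \vt \Big) \cdot \nabla \Theta + \ep^2 \vf \cdot \vu + \ep g (\vt - \Theta) \Big). \label{w4}
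\end{align}
\end{itemize}
\end{Definition}

This concept comes from \cite{CF, FNo2}, where the existence theory can be found. We have kept only test functions independent of time. The weak solutions of \cite{FN} satisfy Definition \ref{weak}, as one sees by multiplying such functions by cut--offs in time; for the synchronized system, the measure used there is $\sigma + \ep g$. The factor $\ep^2$ in front of $\vf \cdot \vu$ is dictated by \eqref{i2}. It is missing from the inequality printed in \cite[Section 2.3]{FN}, but is taken into account in \cite[Section 5]{FN}.

\subsection{Main result}

A single number $M \geq 1$ will bound all the data. We always assume $M^{-1} \leq \ovr, \ovt \leq M$, and we set
\[
\alpha_1 = \frac{\partial_\vr p(\ovr, \ovt)}{\ovr} > 0, \qquad \alpha_2 = \frac{\partial_\vt p(\ovr, \ovt)}{\ovr} = - \ovr\, \partial_\vr s(\ovr, \ovt), \qquad \alpha_3 = \ovr\, \partial_\vt s(\ovr, \ovt) > 0.
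\]
A \emph{profile} is a triple $z_0 = (\cR_0, \cT_0, \vu_0)$, where $\cT_0$ and $\vu_0 = (\vu_{0,h}(x_h), 0)$ have norm at most $M$ in $W^{2,\infty}(\Omega)$, and
\begin{equation}\label{m5}
\cT_0|_{\partial\Omega} = \vt_B, \qquad \vu_{0,h}|_{\partial B} = 0, \qquad \Div \vu_0 = 0, \qquad \nabla (\alpha_1 \cR_0 + \alpha_2 \cT_0) = \nabla F.
\end{equation}
Initial data are called \emph{$d$--prepared}, with profile $z_0$, if
\begin{equation}\label{m6}
\Big\| \Big( \frac{\vr - \ovr}{\ep}, \frac{\vt - \ovt}{\ep}, \vu \Big)(t_0) \Big\|_{L^\infty(\Omega)} \leq M, \qquad
\Big\| \Big( \frac{\vr - \ovr}{\ep}, \frac{\vt - \ovt}{\ep}, \vu \Big)(t_0) - z_0 \Big\|_{L^1(\Omega)} \leq Md.
\end{equation}

\begin{Theorem}[{\bf Tracking property}]\label{main}
Assume \eqref{i6}, \eqref{m1}, \eqref{m2}, and \eqref{m4}. Given $M \geq 1$, $T^- < 0 < T < T^+$, and $\omega > 0$, there are positive numbers $\Lambda$, $\delta$, $\ep_0$, $d_0$, depending only on $M$, $T^-$, $T$, $T^+$, $\omega$, with the following property.

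Let $0 < \ep < \ep_0$ and $0 < d < d_0$. Let $(\vr, \vt, \vu)$ be any observed weak solution and $(\wt\vr, \wt\vt, \wt\vu)$ any associated synchronized weak solution, with $d$--prepared initial data and arbitrary profiles $z_0$, $\wt z_0$. Then, with $m = \fint_\Omega (\cR_0 - \wt\cR_0)$,
\begin{equation}\label{m7}
\esssup_{t \in (T, T^+)} \Big( \Big\| \frac{\vr - \wt\vr}{\ep} - m \Big\|_{L^1(\Omega)} + \Big\| \frac{\vt - \wt\vt}{\ep} \Big\|_{L^1(\Omega)} + \| \vr \vu - \wt\vr \, \wt\vu \|_{L^1(\Omega)} \Big) < \omega.
\end{equation}
\end{Theorem}

\begin{Remark}
In \cite[Sections 3 and 4]{FN}, both limit densities are normalized to have zero mean. Then $m = 0$, and Theorem \ref{main} is \cite[Theorem 2.4]{FN}. Without this normalization $m$ cannot be left out of \eqref{m7}, since both flows conserve mass. The supremum is an essential one because the temperature of a weak solution is defined only for a.a.\ times.
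\end{Remark}

\section{Data assimilation for the target system}\label{t}

The constants in this section depend only on $M$.

\subsection{Weak formulation}

For $z = (\cR, \cT, \vu)$ and $\zeta = (\xi, \psi, \vv)$ in $L^2(\Omega; R^5)$, define
\[
\langle z, \zeta \rangle = \int_\Omega ( \alpha_1 \cR \xi + \alpha_3 \cT \psi + \ovr\, \vu \cdot \vv ), \qquad \| z \|_*^2 = \langle z, z \rangle, \qquad \Sigma = \alpha_3 \cT - \alpha_2 \cR.
\]
Thus $\frac12 \| z \|_*^2$ is the linearized energy and $\Sigma$ the linearized entropy. Let $V \subset W^{1,2}(\Omega; R^5)$ be the space of all $\zeta$ such that
\[
\psi \in W^{1,2}_0(\Omega), \quad \xi = - \frac{\alpha_2}{\alpha_1} \Big( \psi - \fint_\Omega \psi \Big), \quad \vv = (\vv_h(x_h), 0), \quad \vv_h \in W^{1,2}_0(B; R^2), \quad \Div \vv = 0.
\]
The condition on $\xi$ says that $\xi$ has zero mean and that $\alpha_1 \xi + \alpha_2 \psi$ is constant. Let $H$ be the closure of $V$ in $L^2$, with the scalar product $\langle \cdot, \cdot \rangle$. We call $\zeta \in V$ a \emph{test triple} if $\psi \in C_c^\infty(\Omega)$ and $\vv = \ve \times \nabla \varphi$ with $\varphi \in C_c^\infty(B)$. As $B$ is simply connected, test triples are dense in $V$. For any $z \in L^2$ and $\zeta \in V$,
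\begin{equation}\label{t1}
\langle z, \zeta \rangle = \int_\Omega (\Sigma \psi + \ovr\, \vu \cdot \vv) + \alpha_2 \fint_\Omega \psi \int_\Omega \cR.
\end{equation}
With $\nu = \mu(\ovt)$ and $k = \kappa(\ovt)/\ovt$, put
\begin{align*}
\cA(z, \zeta) &= \int_\Omega ( \nu \nabla \vu : \nabla \vv + k \nabla \cT \cdot \nabla \psi ), \\
\cN(z, \zeta) &= \int_\Omega ( \ovr\, \vu \otimes \vu : \nabla \vv + \Sigma \vu \cdot \nabla \psi + \cR \nabla F \cdot \vv ).
\end{align*}
By Poincar\'e's inequality, $\| \zeta \|_{W^{1,2}}^2 \aleq \cA(\zeta, \zeta)$ on $V$. To a profile $z_0$ we associate the state at rest $z_B = (\cR_0, \cT_0, 0)$. Note that $z_0 - z_B \in V$.

\begin{Definition}[{\bf Target system}]
Let $\vf, g, \bM \in L^2(Q)$. We say that $z$ solves the \emph{target system} in $J$ with profile $z_0$, sources $\vf$, $g$, and Reynolds stress $\bM$ if $z - z_B \in L^\infty(J; H) \cap L^2(J; V)$ and
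\begin{equation}\label{t2}
\langle z(\tau) - z_0, \zeta \rangle = \int_{t_0}^\tau \big( \cN(z, \zeta) - \cA(z, \zeta) \big) \D t + \int_{Q_\tau} ( \vf \cdot \vv + g \psi + \bM : \nabla \vv )
\end{equation}
for every test triple $\zeta$ and a.a.\ $\tau \in J$.
\end{Definition}

Without sources and stress, this is a weak form of the limit system of \cite{FF}. The non--local term discovered in \cite{BFO} is contained in the scalar product of $H$, whose quadratic form appears in the energy estimates of \cite{FGS}.

\subsection{Energy equality}

Suppose that \emph{one} of the functions $h_1, h_2 \in W^{1,2}(\Omega)$, $h_3 \in L^2(\Omega)$ is independent of $x_3$. Then
\begin{equation}\label{lad}
\int_\Omega |h_1 h_2 h_3| \aleq \big( \| h_1 \| \, \| h_1 \|_{W^{1,2}} \| h_2 \| \, \| h_2 \|_{W^{1,2}} \big)^{1/2} \| h_3 \|.
\end{equation}
Indeed, the integral is at most $\int_0^1 \| h_1 \|_{L^4(B)} \| h_2 \|_{L^4(B)} \| h_3 \|_{L^2(B)} \D x_3$. One of the three factors is constant, so this is at most the product of their norms in $L^2(0,1)$. It remains to use Ladyzhenskaya's inequality $\| h \|_{L^4(B)}^2 \aleq \| h \|_{L^2(B)} \| h \|_{W^{1,2}(B)}$ and the Cauchy--Schwarz inequality in $x_3$.

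We also need the Lions--Magenes lemma \cite[Chapter III, Lemma 1.2]{Te}. For Hilbert spaces $V \subset H \subset V'$ with dense continuous embeddings, any $y \in L^2(J; V)$ with $\partial_t y \in L^2(J; V')$ belongs to $C(\overline{J}; H)$ and satisfies $\frac{\mathrm{d}}{\mathrm{d}t} \| y \|_H^2 = 2 \langle \partial_t y, y \rangle_{V', V}$.

\begin{Lemma}[{\bf Energy equality}]\label{Len}
If $z$ solves the target system, then $\partial_t (z - z_B) \in L^2(J; V')$, $z - z_B \in C(\overline{J}; H)$, $z(t_0) = z_0$, and
\begin{equation}\label{t3}
\frac12 \Big[ \| z - z_B \|_*^2 \Big]_{t_0}^\tau + \int_{t_0}^\tau \cA(z, z) \D t = \int_{t_0}^\tau W \D t + \int_{Q_\tau} \bM : \nabla \vu
\end{equation}
for all $\tau \in J$, where
\[
W = \int_\Omega \big( (k \nabla \cT - \Sigma \vu) \cdot \nabla \cT_0 + \vf \cdot \vu + g (\cT - \cT_0) \big).
\]
\end{Lemma}

\begin{proof}
By \eqref{lad}, $|\cN(z, \zeta)| \aleq (1 + \| z \|) \| z \|_{W^{1,2}} \| \zeta \|_{W^{1,2}}$. Hence \eqref{t2} extends to $\zeta \in V$ and shows that $\partial_t (z - z_B) \in L^2(J; V')$. The Lions--Magenes lemma gives continuity, and then $z(t_0) = z_0$ by \eqref{t2}. It also allows us to test the equation with $z - z_B$. Since $\nabla F = \nabla(\alpha_1 \cR + \alpha_2 \cT)$, the field
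\[
\Sigma \nabla \cT + \cR \nabla F = \tfrac12 \nabla (\alpha_1 \cR^2 + \alpha_3 \cT^2)
\]
is orthogonal to $\vu$. Also $\int_\Omega \vu \otimes \vu : \nabla \vu = 0$. Thus $\cN(z, z - z_B) = - \int_\Omega \Sigma \vu \cdot \nabla \cT_0$, and \eqref{t3} follows.
\end{proof}

\subsection{Tracking estimate}

The next statement is the estimate of \cite{AOT} and \cite[Section 4]{FN}. Thanks to \eqref{lad}, it holds for weak solutions and does not require a bounded temperature.

\begin{Proposition}[{\bf Tracking for the target system}]\label{Ptr}
Let $z$ solve the target system in $(T^-, T^+)$ without sources, and let $\wt z$ solve it in $(0, T^+)$ with $\vf = - \lambda I_\delta[\wt\vu - \vu]$, $g = - \lambda I_\delta[\wt\cT - \cT]$. Suppose that both Reynolds stresses vanish, and put $y = \wt z - z + (m, 0, 0)$, where $m = \fint_\Omega (\cR_0 - \wt\cR_0)$.

There is $c_0 = c_0(M) > 0$ such that, if $\Lambda \delta^2 \leq c_0$, then
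\begin{equation}\label{t4}
\sup_{t \in [T, T^+]} \| y(t) \|_*^2 \leq \| y(0) \|_*^2 \exp \Big( - c_0 \Lambda T + C \int_0^{T^+} (1 + \| \nabla z \|^2) \D t \Big).
\end{equation}
\end{Proposition}

\begin{proof}
Write $y = (\xi, \psi, \vv)$. By \eqref{m5} and the choice of $m$, we have $y \in L^2(0, T^+; V)$. We may therefore test the difference of the two equations with $y$. The function $\wt\Sigma - \Sigma$ is a multiple of $\psi$ plus a function of time, so $\int_\Omega (\wt\Sigma - \Sigma) \wt\vu \cdot \nabla \psi = 0$. Integration by parts and \eqref{lad} give
\begin{align*}
\cN(\wt z, y) - \cN(z, y) &= \int_\Omega \big( - \ovr\, (\vv \cdot \nabla) \vu \cdot \vv - \psi\, \vv \cdot \nabla \Sigma + \xi \nabla F \cdot \vv \big) \\
&\leq C (1 + \| \nabla z \|) \| y \| \, \| y \|_{W^{1,2}} \leq \tfrac12 \cA(y, y) + C (1 + \| \nabla z \|^2) \| y \|_*^2.
\end{align*}
As $\int_\Omega I_\delta[w] w = \| w \|^2 - \| w - I_\delta[w] \|^2$, hypothesis \eqref{i6} yields, for some $c > 0$,
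\[
\int_\Omega (\vf \cdot \vv + g \psi) \leq - c \lambda \| y \|_*^2 + C \Lambda \delta^2 \cA(y, y).
\]
For $c_0$ small enough we obtain $\frac{\mathrm{d}}{\mathrm{d}t} \| y \|_*^2 \leq \big( C (1 + \| \nabla z \|^2) - c_0 \lambda \big) \| y \|_*^2$, which implies \eqref{t4}.
\end{proof}

\section{Asymptotic limit of the NSF system as $\ep \to 0$}\label{a}

Let $\ep_n \to 0$ and $d_n \to 0$. Consider weak solutions $(\vr_n, \vt_n, \vu_n)$ in $J$ with $\ep = \ep_n$ and $d_n$--prepared initial data. The reference states, the boundary temperatures, and the profiles $z_{0,n} = (\cR_{0,n}, \cT_{0,n}, \vu_{0,n})$ may depend on $n$, with $M$ fixed. We assume that
\begin{equation}\label{a1}
(\ovr_n, \ovt_n) \to (\ovr, \ovt), \qquad z_{0,n} \to z_0 \ \mbox{in } C^1(\overline\Omega),
\end{equation}
and use the notation of Section \ref{t} for the limit data. Put
\[
\cR_n = \frac{\vr_n - \ovr_n}{\ep_n}, \qquad \cT_n = \frac{\vt_n - \ovt_n}{\ep_n}, \qquad \Sigma_n = \vr_n \frac{s(\vr_n, \vt_n) - s(\ovr_n, \ovt_n)}{\ep_n}.
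\]
Finally, with $\Lambda \geq 0$ and $\delta > 0$ fixed, let the sources be
\[
\vf_n = - \lambda I_\delta[\vu_n - \vu_n^*], \quad g_n = - \lambda I_\delta[\cT_n - \cT_n^*], \quad \mbox{where } (\cT_n^*, \vu_n^*) \to (\cT^*, \vu^*) \ \mbox{in } L^2(Q).
\]
The observed system is the case $\Lambda = 0$.

\begin{Proposition}[{\bf Singular limit}]\label{Plim}
Along a subsequence,
\begin{equation}\label{a2}
(\cR_n, \cT_n, \vr_n \vu_n) \to (\cR, \cT, \ovr \vu) \ \mbox{in } L^\infty(J; L^1(\Omega)), \qquad (\cT_n, \vu_n) \to (\cT, \vu) \ \mbox{in } L^2(Q),
\end{equation}
where $z = (\cR, \cT, \vu)$ solves the target system with profile $z_0$, sources $\vf = - \lambda I_\delta[\vu - \vu^*]$, $g = - \lambda I_\delta[\cT - \cT^*]$, and $\bM = 0$. If $\Lambda = 0$, then
\begin{equation}\label{a3}
\sup_J \| z \|^2 + \int_J \| \nabla z \|^2 \D t \leq K(M, |J|).
\end{equation}
\end{Proposition}

In the proof, which occupies this section, $n$ is large and $\ep$ stands for $\ep_n$. Constants are independent of $n$; if $\Lambda = 0$, they depend only on $M$ and $|J|$. The symbol $o(1)$ denotes a function of $\tau$ that tends to zero in $L^\infty(J)$. We often use that $\int_{Q_\tau} h_n = o(1)$ if $h_n \to 0$ weakly in $L^1(Q)$, which holds because such a sequence is equi--integrable.

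Only $\nabla F$ enters the equations. By \eqref{m5}, we may thus add a constant to $F$ and assume
\begin{equation}\label{a4}
F = \alpha_1 \cR_0 + \alpha_2 \cT_0.
\end{equation}

\subsection{Thermodynamic estimates}

For a reference state $(\ovr, \ovt)$, with bars denoting values at that state, let
\[
\cH(\vr, \vt) = \vr e - \ovt \vr s - \Big( \overline{e} - \ovt \overline{s} + \frac{\overline{p}}{\ovr} \Big) \vr + \overline{p}, \qquad Y = |\vr - \ovr| + |\vt - \ovt|.
\]
The following facts are known, see \cite[Chapter 5]{FNo} and \cite{FLS}. We include the short proof.

\begin{Lemma}\label{LH}
Uniformly for $M^{-1} \leq \ovr, \ovt \leq M$, we have
\begin{gather}
\cH = \frac{\alpha_1}{2} (\vr - \ovr)^2 + \frac{\alpha_3}{2} (\vt - \ovt)^2 + o(Y^2) \quad \mbox{as } Y \to 0, \label{h1}\\
\min\{ 1, Y^2 \} \aleq \cH, \qquad \vr^{5/3} + \vt^4 + p + (\vr s)^{4/3} \aleq 1 + \cH. \label{h2}
\end{gather}
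\end{Lemma}

\begin{proof}
Gibbs' relation \eqref{m3} gives
\[
\cH = \int_{\ovr}^{\vr} (\vr - r) \frac{\partial_\vr p(r, \ovt)}{r} \D r + \int_{\ovt}^{\vt} (\theta - \ovt)\, \partial_\vt (\vr s)(\vr, \theta) \D \theta.
\]
Since $\partial_\vr p > 0$ and $\partial_\vt(\vr s) \geq 4 a \vt^2$, this yields \eqref{h1} and the first bound in \eqref{h2}.

By \eqref{m2}, $(Z^{-5/3} P)' = \frac23 Z^{-2/3} \cS'$. Hence $Z^{-5/3} P$ decreases to a limit $p_\infty$, and integration over $(Z, \infty)$ gives $P(Z)/Z \leq p_\infty Z^{2/3} + \frac23 \cS(Z)$. The two limits in \eqref{m2} force $p_\infty > 0$, so that $\vr^{5/3} + \vt^4 + p \aleq \vr e$. Next, \eqref{m2} implies $0 \leq \cS(Z) \aleq 1 + Z^{-1}$, whence $0 \leq \vr s \aleq 1 + \vr + \vt^3$. By Young's inequality, $\cH \geq \frac12 \vr e - C$, and the second bound follows.
\end{proof}

If $q(\vr, \vt)$ is $C^1$ in $(0,\infty)^2$ and $|q| \aleq (1 + \cH)^\gamma$ with $\gamma > 0$, then, treating small and large $Y$ separately, we get
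\begin{equation}\label{h3}
|q - \overline{q}| \aleq \cH^{1/2} + \cH^\gamma.
\end{equation}
This applies to $\vr$ with $\gamma \geq \frac35$, to $\vr(s - \overline{s})$ with $\gamma \geq \frac34$, and to $\vt$ and $p$ with $\gamma = 1$.

\subsection{Uniform bounds}

Let $\cH_n$ and $Y_n$ be the above functions for the reference state $(\ovr_n, \ovt_n)$, evaluated at $(\vr_n, \vt_n)$. Put
\[
E_n = \int_\Omega \Big( \frac12 \vr_n |\vu_n|^2 + \frac{\cH_n}{\ep^2} \Big), \qquad \Theta_n = \ovt_n + \ep \cT_{0,n}, \qquad \vj_n = \frac{\kappa(\vt_n)}{\vt_n} \nabla \cT_n.
\]
Take $\Theta = \Theta_n$ in \eqref{w4}, use \eqref{w1} with $\varphi = 1$, $F$, and $\cT_{0,n}$, and divide by $\ep^2$. The result is
\begin{equation}\label{en}
\Big[ E_n - \int_\Omega (\cR_n F + \Sigma_n \cT_{0,n}) \Big]_{t_0}^\tau + \frac{1}{\ep^2} \int_{\overline{Q}_\tau} \Theta_n \D \sigma_n \leq \int_{t_0}^\tau W_n \D t,
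\end{equation}
where
\[
W_n = \int_\Omega \big( (\vj_n - \Sigma_n \vu_n) \cdot \nabla \cT_{0,n} + \vf_n \cdot \vu_n + g_n (\cT_n - \cT_{0,n}) \big).
\]
This is the only form of the energy inequality we use, and it matches \eqref{t3} term by term. The integral against $\sigma_n$, with its factor $\ep^{-2}$, is at least $\int_{t_0}^\tau D_n \D t$, where
\[
D_n = \int_\Omega \Big( \frac{2 \Theta_n \mu(\vt_n)}{\vt_n} |\Dz \vu_n|^2 + \frac{\Theta_n \kappa(\vt_n)}{\vt_n^2} |\nabla \cT_n|^2 \Big).
\]

If $\vw \in W^{1,2}$ satisfies the velocity conditions in \eqref{i4}, then $\int_\Omega \partial_i w_j \partial_j w_i = \int_\Omega \partial_i w_i \partial_j w_j$ for all $i$, $j$. For $i, j \leq 2$ one integrates by parts on horizontal slices; otherwise one uses $w_3 \in W_0^{1,2}(\Omega)$. This gives Korn's identity
\begin{equation}\label{korn}
2 \| \Dz \vw \|^2 = \| \nabla \vw \|^2 + \tfrac13 \| \Div \vw \|^2.
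\end{equation}
Together with \eqref{m4} and Poincar\'e's inequality, it implies
\begin{equation}\label{b1}
\| \vu_n \|_{W^{1,2}}^2 + \| \nabla \cT_n \|^2 \aleq D_n, \qquad \| \vt_n^{\beta/2} - \Theta_n^{\beta/2} \|^2 \aleq \ep^2 (1 + D_n).
\end{equation}
Moreover, \eqref{h3} with $\gamma = \frac34$ gives
\begin{equation}\label{b2}
\| \cR_n \|_{L^{4/3}} + \| \Sigma_n \|_{L^{4/3}} \aleq E_n^{1/2} + \ep^{1/2} E_n^{3/4}.
\end{equation}
The terms of $W_n$ can now be estimated:
\begin{gather*}
\| \vj_n \|_{L^1} \aleq D_n^{1/2} \| \kappa(\vt_n) \|_{L^1}^{1/2} \aleq D_n^{1/2} + \ep D_n, \qquad
\| \Sigma_n \vu_n \|_{L^1} \aleq \big( E_n^{1/2} + \ep^{1/2} E_n^{3/4} \big) D_n^{1/2}, \\
\int_\Omega \big( \vf_n \cdot \vu_n + g_n (\cT_n - \cT_{0,n}) \big) \leq \Lambda \big( \| \vu_n^* \|^2 + \| \cT_n^* - \cT_{0,n} \|^2 \big).
\end{gather*}
The last line follows from $- \int_\Omega I_\delta[w - w^*] w \leq - \| I_\delta[w] \|^2 + \| w^* \| \| I_\delta[w] \| \leq \| w^* \|^2$.

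By \eqref{b2}, the expression in brackets in \eqref{en} is at least $\frac12 E_n - C$; in particular $E_n \in L^\infty(J)$ for each $n$. At $t_0$ it is bounded, by \eqref{m6} and \eqref{h1}. Young's inequality therefore gives
\[
E_n(\tau) + \frac{1}{\ep^2} \int_{\overline{Q}_\tau} \Theta_n \D \sigma_n \leq X(\tau) := C + C \int_{t_0}^\tau \big( E_n + \ep E_n^{3/2} \big) \D t.
\]
As long as $X \leq \ep^{-2}$, we have $X' \leq 2CX$, and hence $X \leq C e^{2C|J|}$. For small $\ep$ the level $\ep^{-2}$ is thus never reached, and
\begin{equation}\label{b3}
\esssup_J E_n + \int_J D_n \D t + \ep^{-2} \sigma_n \big( [t_0, T^+) \times \overline\Omega \big) \aleq 1.
\end{equation}

\subsection{Weak limit}

\subsubsection{Linearization}

Let $\chi_n$ be the characteristic function of the set $\{ Y_n \leq \sqrt\ep \}$, and put
\[
z_n = \chi_n (\cR_n, \cT_n, \vu_n).
\]
By \eqref{h2} and \eqref{b3}, $\int_\Omega (1 - \chi_n) \aleq \ep$ for a.a.\ times. The embedding $W^{1,2} \subset L^6$ and \eqref{h1} give, respectively,
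\begin{equation}\label{c1}
\| (1 - \chi_n) w \| \aleq \ep^{1/3} \| w \|_{W^{1,2}}, \qquad \tfrac12 \| z_n \|_*^2 \leq E_n + o(1).
\end{equation}
For the four functions $q$ listed after \eqref{h3}, the integral of $|q - \overline q|/\ep$ over $\{ \chi_n = 0 \}$ is $O(\sqrt\ep)$, by \eqref{h3} with $\gamma = 1$ and the Cauchy--Schwarz inequality. In particular, the mass of this set is $O(\ep)$, so the integral of $\vr_n |\vu_n|$ over it is also $O(\sqrt\ep)$. On $\{ \chi_n = 1 \}$ we use Taylor's formula. We find that
\begin{equation}\label{lin}
\left.
\begin{gathered}
(1 - \chi_n)(\cR_n, \cT_n), \qquad \vr_n \vu_n - \ovr \chi_n \vu_n, \qquad \Sigma_n - \chi_n (\alpha_3 \cT_n - \alpha_2 \cR_n), \\
\frac{p(\vr_n, \vt_n) - p(\ovr_n, \ovt_n)}{\ep} - \ovr \chi_n (\alpha_1 \cR_n + \alpha_2 \cT_n)
\end{gathered}
\right\} \to 0 \ \mbox{in } L^\infty(J; L^1(\Omega)).
\end{equation}
At the initial time, \eqref{m6} gives $\chi_n = 1$ and $z_n(t_0) \to z_0$ in $L^2$. Hence \eqref{lin} holds there as well, and $E_n(t_0) \to \frac12 \| z_0 \|_*^2$.

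By \eqref{b1}, \eqref{b3}, and \eqref{c1}, we may pass to a subsequence such that
\[
z_n \to z = (\cR, \cT, \vu) \ \mbox{weakly-* in } L^\infty(J; L^2), \qquad (\cT_n, \vu_n) \to (\cT, \vu) \ \mbox{weakly in } L^2(J; W^{1,2}).
\]
Then $(\vf_n, g_n) \to (\vf, g)$ weakly in $L^2(Q)$. We claim that
\begin{equation}\label{c2}
\bS(\vt_n, \nabla \vu_n) - \bS(\ovt, \nabla \vu_n) \to 0, \quad \vj_n - k \nabla \cT_n \to 0, \quad (\vr_n - \ovr) \vu_n \otimes \vu_n \to 0 \quad \mbox{in } L^1(Q).
\end{equation}
Indeed, $\vt_n^{\beta/2} \to \ovt^{\beta/2}$ in $L^2(Q)$ by \eqref{b1}. Hence $h(\vt_n) \to h(\ovt)$ in $L^2(Q)$ for every continuous $h$ with $|h| \aleq 1 + \vt^{\beta/2}$. The choices $h = \mu, \eta$ give the first limit. For the second, take $h = \sqrt\kappa - k \vt / \sqrt\kappa$, which vanishes at $\ovt$. Then $\vj_n - k \nabla \cT_n$ is the product of $h(\vt_n)$ and $\sqrt{\kappa(\vt_n)}\, \vt_n^{-1} \nabla \cT_n$, and the latter factor is bounded in $L^2(Q)$. The third limit holds because $\vr_n \to \ovr$ in $L^\infty(J; L^{5/3})$ by \eqref{h3}, while $|\vu_n|^2$ is bounded in $L^1(J; L^3)$.

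\subsubsection{Constraints}

From \eqref{w1} and \eqref{lin} we obtain
\begin{equation}\label{c3}
\Div \vu = 0, \qquad \int_\Omega \chi_n \cR_n = \int_\Omega \cR_0 + o(1).
\end{equation}
Take $\vv \in C_c^\infty(\Omega; R^3)$ in \eqref{w2} and multiply by $\ep$. Only the pressure and the potential force survive in the limit, and they give $\nabla(\alpha_1 \cR + \alpha_2 \cT) = \nabla F$.

For any solenoidal $\vv$ admissible in \eqref{w2}, the pressure term vanishes and the potential force contributes the bounded term $\int_{Q_\tau} \cR_n \nabla F \cdot \vv$. Multiplying \eqref{w2} by $\sqrt\ep$, we thus find that $\ve \times \vu$ is orthogonal to all such fields. Consequently $0 = \operatorname{curl}(\ve \times \vu) = - \partial_3 \vu$, and $u_3 = 0$ by \eqref{i4}. Altogether,
\[
z - z_B \in L^\infty(J; H) \cap L^2(J; V).
\]
The bound \eqref{a3} now follows from \eqref{b1}, \eqref{b3}, and \eqref{c1}.

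\subsubsection{Entropy balance}

Subtract $s(\ovr_n, \ovt_n)$ times \eqref{w1} from \eqref{w3} and divide by $\ep$. By \eqref{b3} and \eqref{c2},
\begin{equation}\label{c4}
\Big[ \int_\Omega \Sigma_n \psi \Big]_{t_0}^\tau = \int_{Q_\tau} \big( (\Sigma_n \vu_n - k \nabla \cT_n) \cdot \nabla \psi + g_n \psi \big) + o(1), \qquad \psi \in C_c^\infty(\Omega).
\end{equation}
As a function of $\tau$, the integral on the right is bounded in $W^{1,2}(J)$, hence precompact in $C(\overline J)$. Since \eqref{lin} identifies the weak limit of $\Sigma_n$ as $\Sigma$, we get $\int_\Omega (\Sigma_n - \Sigma) \psi = o(1)$. By \eqref{b2} and density, this holds uniformly for $\psi$ in any compact subset of $L^4(\Omega)$, for example the unit ball of $W^{1,2}(\Omega)$. Thus $\Sigma_n \to \Sigma$ in $L^\infty(J; (W^{1,2}(\Omega))')$. Pairing this with the weak convergence of $\vu_n$, we conclude that
\begin{equation}\label{c5}
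\int_{Q_\tau} \Sigma_n \vu_n \cdot \nabla \psi_n = \int_{Q_\tau} \Sigma \vu \cdot \nabla \psi + o(1)
\end{equation}
whenever $\psi_n$ is bounded in $W^{2,\infty}(\Omega)$ and converges to $\psi$ in $C^1(\overline\Omega)$.

\subsubsection{Momentum balance}

Let $\vv = \ve \times \nabla \varphi$ with $\varphi \in C_c^\infty(B)$. By \eqref{w1}, the Coriolis term is
\[
\frac{1}{\sqrt\ep} \int_{Q_\tau} (\ve \times \vr_n \vu_n) \cdot \vv = \frac{1}{\sqrt\ep} \int_{Q_\tau} \vr_n \vu_n \cdot \nabla \varphi = \sqrt\ep \Big[ \int_\Omega \cR_n \varphi \Big]_{t_0}^\tau = o(1).
\]
To treat the convective term, put $\vw_n = \vu_n - \vu$. By \eqref{c1},
\begin{equation}\label{c6}
\| \vw_n \| \aleq \| z_n - z \|_* + \ep^{1/3} \| \nabla \vw_n \|.
\end{equation}
The last term accounts for possible vacuum. We discard the few times at which it is not small, setting
\[
J_n = \{ t \in J : \| \nabla \vw_n(t) \| \leq \ep^{-1/6} \}, \qquad \bM_n = \mathbf{1}_{J_n}\, \ovr \int_0^1 \vw_n \otimes \vw_n \D x_3.
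\]
Chebyshev's inequality gives $|J \setminus J_n| \aleq \ep^{1/3}$, so $\int_{J \setminus J_n} \| \vw_n \|^2 \D t \to 0$ by \eqref{c6}. By duality, \eqref{lad} with $h_3 = h_3(x_h)$ yields
\begin{equation}\label{c7}
\| \bM_n \| \aleq \mathbf{1}_{J_n} \| \vw_n \| \, \| \nabla \vw_n \| \aleq \big( \| z_n - z \|_* + \ep^{1/6} \big) \| \nabla \vw_n \|.
\end{equation}
Hence $\bM_n \to \bM$ weakly in $L^2(Q)$ along a subsequence. Expand $\vu_n = \vu + \vw_n$. The mixed products tend to zero weakly and $\nabla \vv$ is independent of $x_3$, so \eqref{c2} gives
\[
\int_{Q_\tau} \vr_n \vu_n \otimes \vu_n : \nabla \vv = \int_{Q_\tau} (\ovr\, \vu \otimes \vu + \bM) : \nabla \vv + o(1).
\]
The remaining terms on the right of \eqref{w2} converge by \eqref{lin} and \eqref{c2}, and $\int_\Omega \bS(\ovt, \nabla \vu) : \nabla \vv = \nu \int_\Omega \nabla \vu : \nabla \vv$.

Now let $\zeta$ be a test triple. Add \eqref{w2} and \eqref{c4}, and use \eqref{t1}, \eqref{lin}, \eqref{c3}, and \eqref{c5}. We see that $\langle z_n(\tau) - z_0, \zeta \rangle$ equals the right--hand side of \eqref{t2}, up to $o(1)$. Letting $n \to \infty$ shows that $z$ solves the target system with Reynolds stress $\bM$. Subtracting the two identities, we also obtain
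\begin{equation}\label{c8}
\langle z_n - z, \zeta \rangle = o(1).
\end{equation}

\subsection{Strong convergence}

We compare the three parts of \eqref{en} with those of \eqref{t3}.

\medskip\noindent{\bf Energy.}
Since $z_n - z$ is bounded in $L^\infty(J; L^2)$, relation \eqref{c8} holds uniformly for $\zeta$ in compact subsets of $H$. By Lemma \ref{Len}, the range of $z - z_B$ is such a set. Hence $\langle z_n - z, z - z_B \rangle = o(1)$. Next, \eqref{a4} and \eqref{lin} give $\int_\Omega (\cR_n F + \Sigma_n \cT_{0,n}) = \langle z_n, z_B \rangle + o(1)$. Using \eqref{c1} and the convergence at $t_0$, we get
\begin{align}
\Big[ E_n - \int_\Omega (\cR_n F + \Sigma_n \cT_{0,n}) \Big]_{t_0}^\tau &\geq \frac12 \| z_n(\tau) - z_B \|_*^2 - \frac12 \| z_0 - z_B \|_*^2 + o(1) \nonumber\\
&= \frac12 \| (z_n - z)(\tau) \|_*^2 + \frac12 \Big[ \| z - z_B \|_*^2 \Big]_{t_0}^\tau + o(1). \label{d1}
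\end{align}

\medskip\noindent{\bf Dissipation.}
The functions $\nu_n = \min\{ \nu, \Theta_n \mu(\vt_n)/\vt_n \}$ and $k_n = \min\{ k, \Theta_n \kappa(\vt_n)/\vt_n^2 \}$ are bounded, are at least some $c > 0$, and converge in measure to $\nu$ and $k$. Expanding the squares and using \eqref{korn}, we have
\[
D_n \geq c \| \nabla \vw_n \|^2 + \int_\Omega \big( 2 \nu_n \Dz \vu : \Dz (2 \vu_n - \vu) + k_n \nabla \cT \cdot \nabla (2 \cT_n - \cT) \big).
\]
Here $\nu_n \Dz \vu$ and $k_n \nabla \cT$ converge strongly in $L^2(Q)$, and the other factors converge weakly. Therefore, by \eqref{korn} for $\vu$,
\begin{equation}\label{d2}
\int_{t_0}^\tau D_n \D t \geq \int_{t_0}^\tau \big( c \| \nabla \vw_n \|^2 + \cA(z, z) \big) \D t + o(1).
\end{equation}

\medskip\noindent{\bf Work.}
The flux terms of $W_n$ converge by \eqref{c2} and \eqref{c5}. For the feedback, write
\[
\int_\Omega \vf_n \cdot \vu_n = \int_\Omega \vf_n \cdot \vu - \lambda \int_\Omega I_\delta[\vu - \vu_n^*] \cdot \vw_n - \lambda \| I_\delta[\vw_n] \|^2.
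\]
The middle term pairs a strongly convergent sequence with a weakly null one, and the last term is non--positive. The term with $g_n$ splits in the same way, with $\cT_n - \cT$ in place of $\vw_n$. Thus
\begin{equation}\label{d3}
\int_{t_0}^\tau W_n \D t \leq \int_{t_0}^\tau W \D t + o(1).
\end{equation}

\medskip
Insert \eqref{d1}--\eqref{d3} in \eqref{en} and subtract the energy equality \eqref{t3}. What remains is
\[
\frac12 \| (z_n - z)(\tau) \|_*^2 + c \int_{t_0}^\tau \| \nabla \vw_n \|^2 \D t \leq - \int_{Q_\tau} \bM : \nabla \vu + o(1) = - \int_{Q_\tau} \bM_n : \nabla \vu + o(1).
\]
By \eqref{c7} and Young's inequality,
\[
\| (z_n - z)(\tau) \|_*^2 \leq C \int_{t_0}^\tau \| \nabla \vu \|^2 \| z_n - z \|_*^2 \D t + o(1).
\]
As $\| \nabla \vu \|^2 \in L^1(J)$, Gr\"onwall's lemma shows that $z_n \to z$ in $L^\infty(J; L^2(\Omega))$. Now \eqref{c7} gives $\bM = 0$, while \eqref{lin} and \eqref{c1} give \eqref{a2}. Proposition \ref{Plim} is proved.

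\section{Tracking property for the NSF system}\label{p}

We first choose $\Lambda$ and $\delta$. Let $z$, $\wt z$ be as in Proposition \ref{Ptr}, with $\Lambda \delta^2 \leq c_0$. Suppose that $z$ satisfies \eqref{a3} in $(T^-, T^+)$ and that both profiles are bounded by $M$ in $L^\infty$. Then \eqref{t4} gives
\begin{equation}\label{p1}
\sup_{t \in [T, T^+]} \Big( \| \cR - \wt\cR - m \|_{L^1} + \| \cT - \wt\cT \|_{L^1} + \ovr \| \vu - \wt\vu \|_{L^1} \Big) \leq K_1 e^{- c_0 \Lambda T / 2},
\end{equation}
where $K_1$ depends only on $M$ and $T^+ - T^-$. We fix
\[
\Lambda = \frac{2}{c_0 T} \log \Big( 2 + \frac{2 K_1}{\omega} \Big), \qquad \delta = \sqrt{\frac{c_0}{\Lambda}},
\]
so that the right--hand side of \eqref{p1} is less than $\omega/2$.

Suppose that, for this choice, no pair $\ep_0$, $d_0$ has the property stated in Theorem \ref{main}. Then there are $\ep_n \to 0$, $d_n \to 0$, data obeying the bound $M$, and pairs of observed and synchronized solutions for which \eqref{m7} fails. By \eqref{m5} and \eqref{m6}, the profiles are bounded in $W^{2,\infty}(\Omega)$. We may therefore assume \eqref{a1} for both sequences. The limit profiles have the same boundary temperature, they are bounded by $M$ in $L^\infty$ by \eqref{m6}, and $m_n \to m$.

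Apply Proposition \ref{Plim} to the observed solutions, without nudging. Their limit $z$ satisfies \eqref{a3}, and $(\cT_n, \vu_n)$ converges strongly in $L^2$. We can thus apply the same proposition to the synchronized solutions, with $(\cT_n^*, \vu_n^*) = (\cT_n, \vu_n)$, and obtain a limit $\wt z$. The pair $z$, $\wt z$ meets the hypotheses of Proposition \ref{Ptr}, so \eqref{p1} holds. By \eqref{a2}, the left--hand side of \eqref{m7} converges to that of \eqref{p1}, and is therefore less than $\omega$ for large $n$. This contradiction proves Theorem \ref{main}. \qed

\end{document}
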